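\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vq}{\boldsymbol{q}}
\newcommand{\vone}{\boldsymbol{1}}

\title{A Short Proof of the Heavy-Traffic Limit of\\
Markov Modulated JSQ Via One-Dimensional Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hurtado-Lange and Grosof recently determined the heavy-traffic distribution
of Join-the-Shortest-Queue (JSQ) when a countable Markov chain modulates the
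arrival and service rates. We give a short, self-contained proof of their
theorem. It rests on one observation: a queue that is longer than the average
receives no jobs and never idles, so its excess over the average has an
explicit drift. Our contributions are: (i) We obtain state space collapse from
this scalar drift, with no projections, tail lemmas or exponential moments;
(ii) We derive the whole theorem from two test functions and H\"older's
inequality, with an error bound that matches or improves the original; (iii) We
show that the same proof works without the per-state load condition under a
moment assumption that holds for every finite modulating chain.
\end{abstract}

\section{Introduction}

Join-the-Shortest-Queue (JSQ) is the standard rule for dividing one arrival
stream among parallel servers. In heavy traffic it keeps the queues so close
together that the system behaves like one pooled server, a property called
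State Space Collapse (SSC). The classical results assume that rates never
change, whereas demand and capacity fluctuate in most service systems.
Hurtado-Lange and Grosof \cite{HLG} let a countable Markov chain drive all the
rates. Under a load condition on each state of that chain, they prove that the
scaled queue lengths converge to a common exponential random variable, and they
bound the error in the Laplace transform.

Much of the work in their proof goes into establishing and applying SSC. They
bound the drift of the Euclidean distance from the queue-length vector to the
diagonal, using hypothetical arrival rates for the individual servers. An
external lemma converts that drift into tail and moment bounds, and a power
series converts these into an exponential moment. Two further estimates then
control the unused service and pass from the average queue to a single queue.

We replace this sequence of steps with an elementary fact. \emph{A queue that
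is longer than the average is neither the shortest nor empty.} It therefore
drains at exactly its service rate, and the drift of its excess over the
average can be read off directly. The load condition of \cite{HLG} is exactly
what makes the resulting drift bound negative. Our contributions are the
following.
\begin{enumerate}
\item We prove SSC one queue at a time, by a scalar argument that bounds a
single moment (Proposition~\ref{prop:ssc}). That moment is all the main theorem
needs.
\item We prove the main theorem of \cite{HLG} at full strength
(Theorem~\ref{thm:main}). The cap of $1/2$ on the exponent of the error
disappears, and the load condition need not hold with a margin that is uniform
over the states.
\item Changing one function in the proof gives the same limit outside the load
condition (Corollary~\ref{cor:noload}). This answers, for convergence in
distribution and every finite modulating chain, a question raised in
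\cite[Section~8]{HLG}.
\end{enumerate}

Section~\ref{sec:prior} reviews the literature and identifies the ideas we
borrow. Section~\ref{sec:model} states the model and the results, and
Section~\ref{sec:roadmap} outlines the argument. The proof is in
Sections~\ref{sec:ssq} and~\ref{sec:jsq}, and Section~\ref{sec:conclusion}
concludes. Appendix~\ref{app:poisson} verifies routine facts about the Poisson
equation.

\section{Prior Work}\label{sec:prior}

We draw on work about load balancing, about direct methods for heavy traffic,
and about modulated queues.

\subsection{Load balancing and JSQ}

The heavy-traffic analysis of JSQ goes back to Foschini and Salz \cite{FS}. In
steady state, the usual proof of SSC is that of Eryilmaz and Srikant \cite{ES},
who apply Hajek's drift lemma \cite{Hajek} to the distance from the diagonal.
The proof in \cite{HLG} follows this route with a continuous-time lemma from
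\cite{WMSY}. For JSQ with abandonment, Wang and Maguluri \cite{WM} bound the
$p$th moment of the same distance by testing its $(p+1)$st power. We use this
device too, but apply it to a linear function of the queue lengths.

Potentials built from the deviation of each coordinate from the average are
familiar in balanced allocations; see Peres, Talwar and Wieder \cite{PTW}.
Kalimulina \cite{Kal} combines an exponential potential of this kind with a
Poisson-equation correction. That work concerns many servers under
shortest-of-$d$ routing, with finite, rapidly switching service environments.

\subsection{Heavy-traffic analysis and transform method}

The transform method of Hurtado-Lange and Maguluri \cite{HLM} finds the limiting
distribution from the stationary drift of an exponential test function. We work
within this method. Bounding the unused-service term by the Cauchy--Schwarz or
H\"older inequality is also standard \cite{ES,MS}. The recent tutorial
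\cite{VJHM} presents Markov modulation for a single queue, following
\cite{HLG}, and briefly discusses the extension to load balancing.

\subsection{Queues with Markov-modulated parameters}

Falin and Falin \cite{FF} and Dimitrov \cite{Dim} use the Poisson equation to
find the heavy-traffic limit of one queue with finite modulation. Adding
solutions of Poisson equations to a test function, so that the fluctuating part
of its drift cancels, is the classical perturbed test function method
\cite{PSV,Kushner}. Grosof, Hong and Harchol-Balter \cite{GHH} apply such a
correction to the square of a single queue length. Our test function for SSC is
a truncated, higher-degree version of theirs.

The closest work is \cite{HLG}, which contains the only other proof of the
theorem that we know of. Our transform computation uses the same three Poisson
equations. It gathers into one test function what is obtained there from three
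applications of a covariance formula, and we claim no new idea for this step.
Designing the transform test function through the Poisson equation is also
proposed in the working-paper abstract \cite{WP}. Our main departure is in how
SSC is proved and used. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\caption{The proof in \cite{HLG} and the proof in this paper.}
\label{tab:compare}
\smallskip
\begin{tabularx}{\textwidth}{@{}lYY@{}}
\toprule
 & Hurtado-Lange and Grosof & This paper\\
\midrule
Drift for SSC & Euclidean norm, through two quadratic drifts and hypothetical
arrival rates & The linear function $nq_j-q_\Sigma$\\ \addlinespace
Imported lemmas & Tail lemma and norm-drift inequality & None\\ \addlinespace
SSC bounds used & Tail, polynomial moments and exponential moment &
One moment\\ \addlinespace
Modulated rates & Covariance formula, applied three times &
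One corrected exponential\\ \addlinespace
Average to $q_j$ & Tail bound at a logarithmic level &
$e^{-u}$ is Lipschitz on $[0,\infty)$\\ \addlinespace
Error exponent & $\min\{1/2,\ \eta/(1+\eta)\}$ & $\eta/(1+\eta)$\\
\bottomrule
\end{tabularx}
\end{table}

\section{Model and Main Results}\label{sec:model}

The modulating chain is an irreducible continuous-time Markov chain on a
countable set $\cZ$, with transition rates $\alpha_{ii'}$ and stationary
distribution $\pi$. There are $n$ servers, each with its own unlimited queue.
While the modulating chain is in state $i$, jobs arrive at rate
$\lambda_i\le\lambda_{\max}$ and join a shortest queue, with ties broken at
random. Server $j$, if it has a job, completes one at rate
$\mu_{ij}\le\mu_{\max}$. The state of the system is $(i,\vq)$, where $q_j$ is
the number of jobs at server $j$. We write
\[
q_\Sigma=\sum_{j=1}^n q_j,\qquad \mu_{i\Sigma}=\sum_{j=1}^n\mu_{ij},\qquad
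\mu_j=\sum_{i\in\cZ}\pi_i\mu_{ij},\qquad \mu_\Sigma=\sum_{j=1}^n\mu_j>0.
\]
Arrivals and departures together occur at rate at most
$\Lambda=\lambda_{\max}+n\mu_{\max}$.

The heavy-traffic parameter $\epsilon\in(0,\epsilon_0]$ is defined by
$\sum_i\pi_i\lambda_i=(1-\epsilon)\mu_\Sigma$. Only the arrival rates vary with
$\epsilon$. We make explicit three standing conventions of \cite{HLG}:
\begin{itemize}
\item the system has a stationary distribution for each $\epsilon$ (Section~3
there);
\item $\sup_i\sum_{i'\ne i}\alpha_{ii'}<\infty$ (Definition~2 and Appendix~B
there);
\item each $\lambda_i$ is an affine function of $\epsilon$ (end of the proof of
Theorem~3 there).
\end{itemize}
In expectations and limits, $(i,\vq)$ has the stationary distribution, so that
$i\sim\pi$. We write $\|G\|_p=\E{|G|^p}^{1/p}$, and $\bar f=\E{f(i)}$ for a
function $f$ on $\cZ$. The constants in $O(\cdot)$ depend neither on $\epsilon$
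nor on the state, and the bounds hold for all sufficiently small $\epsilon$.

\begin{definition}
Let $r(a,b)$ be the rate at which the system moves from state $a$ to state $b$.
The \underline{drift} of a function $F$ is
$\Delta F(a)=\sum_{b\ne a}r(a,b)\,(F(b)-F(a))$.
\end{definition}

\begin{definition}
For an integrable $f:\cZ\to\mathbb{R}$, we denote by $V_f:\cZ\to\mathbb{R}$ an
integrable solution, when there is one, of the \underline{Poisson equation}
\begin{equation}\label{eq:poisson}
\Delta V_f(i)=\sum_{i'\ne i}\alpha_{ii'}\bigl(V_f(i')-V_f(i)\bigr)=\bar f-f(i).
\end{equation}
\end{definition}

\subsection{Main result}

The theorem involves the following condition from \cite{HLG}.

\begin{definition}\label{def:load}
The \underline{SSC load condition} holds if
$\lambda_i>\mu_{i\Sigma}-n\min_j\mu_{ij}$ for every $i\in\cZ$.
\end{definition}

As in \cite{HLG}, set
\[
h(i)=\mu_{i\Sigma}-\lambda_i,\qquad k(i)=h(i)V_h(i),\qquad
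\ell(i)=\mu_{i\Sigma}.
\]
Then $\bar h=\epsilon\mu_\Sigma$. Adding a constant $c$ to $V_h$ adds $ch$ to
$k$, which affects neither the hypotheses nor the limit $k^*$ below. We
therefore normalize every $V_f$ to have mean zero.

\begin{theorem}\label{thm:main}
Let $\eta>0$. Suppose that for each $\epsilon$ the solutions $V_h,V_k,V_\ell$
exist and
\begin{equation}\label{eq:hyp}
\E{|V_h|^{1+\eta}}<\infty,\qquad \E{|V_k|}<\infty,\qquad \E{|V_\ell|}<\infty.
\end{equation}
Suppose also that the SSC load condition holds at $\epsilon=\epsilon_0$. Put
$k^*=\lim_{\epsilon\downarrow0}\bar k$ and
$m=\frac1n\bigl(1+k^*/\mu_\Sigma\bigr)$. Then, for every $j$ and every $s>0$,
\begin{equation}\label{eq:main}
\E{e^{-s\epsilon q_j}}=\frac{1}{1+sm}+O\left(\epsilon^{1-\frac1{1+\eta}}\right).
\end{equation}
Furthermore, $\epsilon\vq\Longrightarrow\Upsilon\vone$ as
$\epsilon\downarrow0$, where $\Upsilon$ is exponential with mean $m$.
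\end{theorem}

This contains \cite[Theorem~1]{HLG}. That statement has $\min\{1,\eta\}$ in
place of $\eta$ in \eqref{eq:main}, and it asks for moments of $V_k$ and
$V_\ell$ of order greater than one. Since $\epsilon_0$ can be decreased, it is
enough that the load condition hold at some load below one. We use the
condition exactly as stated. The SSC proof in \cite[Appendix~B]{HLG} takes the
minimum of its margin over $i$, which need not be positive when $\cZ$ is
infinite.

The load condition can also be exchanged for a moment condition.

\begin{corollary}\label{cor:noload}
Assume \eqref{eq:hyp}. Suppose that, for each $j$, we have $\mu_j>0$ and the
Poisson equation for $i\mapsto\mu_{ij}$ has a solution with a finite moment of
order $1+\eta$. Then the conclusions of Theorem~\ref{thm:main} hold without the
SSC load condition. In particular, if $\cZ$ is finite and every $\mu_j>0$, they
hold for all $\eta>0$.
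\end{corollary}

From now on, $p=1+\eta$.

\section{Proof Roadmap}\label{sec:roadmap}

\paragraph{Removing the modulation:}
Drifts contain products $f(i)g(\vq)$ whose factors are dependent. The
modulating chain and the queues never jump together, so \eqref{eq:poisson}
gives
\begin{equation}\label{eq:product}
\Delta(V_f\,g)=(\bar f-f)\,g+V_f\,\Delta g
\qquad\text{for every function } g \text{ of } \vq.
\end{equation}
Adding $V_f\,g$ to a test function thus replaces $fg$ by $\bar f g$ in its
drift, at the price of the lower-order term $V_f\,\Delta g$. Both of our test
functions are built in this way.

\paragraph{The transform:}
The first test function is a corrected exponential of $q_\Sigma$. It gives the
Laplace transform of $\epsilon q_\Sigma/n$, up to an error that measures how
many jobs are present while service goes unused.

\paragraph{State space collapse:}
The second test function is a corrected power of $(nq_j-q_\Sigma)^+$. It bounds
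the $p$th moment of the imbalance. When a server is idle, $q_\Sigma$ is itself
at most the imbalance, so this one moment controls the error in the transform.
It also controls the difference between $q_j$ and $q_\Sigma/n$.

\section{Single-Server Warm-Up: The Total Queue Length}\label{sec:ssq}

This section proves Theorem~\ref{thm:main} for $n=1$. The computation does not
use the routing rule, so we carry it out for $q_\Sigma$ with general $n$ and
reuse it in Section~\ref{sec:jsq}.

\subsection{Zero drift and unused service}

\begin{lemma}\label{lem:zero}
If $F$ is integrable, or if its increments over transitions are bounded, then
$\E{\Delta F}=0$.
\end{lemma}

\begin{proof}
For integrable $F$, multiply the balance equation of each state $b$ by $F(b)$
and sum over $b$. The total transition rates are bounded, so the sums converge
absolutely, and they rearrange to $\E{\Delta F}=0$. If $F$ has bounded
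increments, apply this to $\max\{-M,\min\{F,M\}\}$. Truncation does not enlarge
increments, so dominated convergence applies as $M\to\infty$.
\end{proof}

Let $U=\sum_j\mu_{ij}\mathbb{I}_{\{q_j=0\}}$ be the rate of unused service.
Then $\Delta q_\Sigma=U-h$, and Lemma~\ref{lem:zero} gives
$\E{U}=\epsilon\mu_\Sigma$. Hence $U/\Lambda$ lies in $[0,1]$ and has mean at
most $\epsilon$. By H\"older's inequality, every $G\ge0$ satisfies
\begin{equation}\label{eq:holder}
\E{UG}\le\Lambda\,\epsilon^{1-1/p}\,\|G\|_p.
\end{equation}

We also record how the Poisson solutions vary with $\epsilon$. Since $h$ is
affine in $\epsilon$, so is $V_h$, and then $k$ and $V_k$ are quadratic in
$\epsilon$. Also, $\bar k$ is nonnegative, as befits a variance parameter. Thus
\eqref{eq:hyp} implies
\begin{equation}\label{eq:uniform}
\|V_h\|_p=O(1),\qquad \|V_k\|_1=O(1),\qquad \bar k=k^*+O(\epsilon),\qquad
k^*\ge0.
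\end{equation}
The proof in \cite{HLG} relies on these facts as well, and we verify them in
Appendix~\ref{app:poisson}. They are our only use of the affine dependence on
$\epsilon$.

\subsection{The transform of the total queue length}

\begin{proposition}\label{prop:transform}
Assume \eqref{eq:hyp}. For every $s>0$,
\[
\E{e^{-s\epsilon q_\Sigma/n}}=\frac1{1+sm}
+O\left(\epsilon^{1-1/p}+\E{Uq_\Sigma}\right).
\]
\end{proposition}

\begin{proof}
Put $\theta=s\epsilon/n$ and $\psi=e^{-\theta q_\Sigma}\le1$. The total
$q_\Sigma$ rises by one at rate $\ell-h$ and falls by one at rate $\ell-U$.
These rates are bounded, so
\[
\frac{\Delta\psi}{\psi}=(\ell-h)(e^{-\theta}-1)+(\ell-U)(e^{\theta}-1)
=\theta(h-U)+\theta^2\Bigl(\ell-\frac h2-\frac U2\Bigr)+O(\theta^3).
\]
Let $w=k+\ell-h/2$. Its Poisson solution $V_w=V_k+V_\ell-V_h/2$ has
$\|V_w\|_1=O(1)$ by \eqref{eq:uniform}. Consider the integrable test function
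\[
F=\psi\,\bigl(1+\theta V_h+\theta^2V_w\bigr).
\]
By \eqref{eq:product} and $k=hV_h$,
\begin{align*}
\frac{\Delta F}{\psi}
&=\bigl(1+\theta V_h+\theta^2V_w\bigr)\frac{\Delta\psi}{\psi}
 +\theta(\bar h-h)+\theta^2(\bar w-w)\\
&=\theta\bar h+\theta^2\bar w
 -\theta U\Bigl(1+\theta V_h+\frac\theta2\Bigr)
 +O(\theta^3)\bigl(1+|V_h|+|V_w|\bigr).
\end{align*}
Multiply by $\psi/\theta$ and take expectations. Lemma~\ref{lem:zero} gives
\begin{equation}\label{eq:balance}
(\bar h+\theta\bar w)\,\E{\psi}
=\E{U\psi\Bigl(1+\theta V_h+\frac\theta2\Bigr)}+O(\theta^2).
\end{equation}
On the left, $\bar w=k^*+\mu_\Sigma+O(\epsilon)$, so
$\bar h+\theta\bar w=\epsilon\mu_\Sigma\,(1+sm+O(\epsilon))$. On the right, the
factor multiplying $U$ differs from $1$ by at most
$\theta(q_\Sigma+|V_h|+1)$, because $0\le1-\psi\le\theta q_\Sigma$. By
$\E{U}=\epsilon\mu_\Sigma$ and \eqref{eq:holder} with $G=|V_h|+1$, the right
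side of \eqref{eq:balance} equals
\[
\epsilon\mu_\Sigma+\theta\,O\left(\epsilon^{1-1/p}+\E{Uq_\Sigma}\right).
\]
Dividing by $\epsilon\mu_\Sigma(1+sm)$ completes the proof.
\end{proof}

For one server, $Uq_\Sigma=0$, and Proposition~\ref{prop:transform} is
\eqref{eq:main}.

\section{Generalization to JSQ System}\label{sec:jsq}

With several servers, it remains to bound $\E{Uq_\Sigma}$ and to compare $q_j$
with $q_\Sigma/n$.

\subsection{State space collapse}

Define the \emph{excess} of queue $j$ by $x_j=nq_j-q_\Sigma$. If $x_j>0$, then
queue $j$ is longer than the average. It is not a shortest queue, so it receives
no arrivals, and it is not empty, so its server is working. Hence
$\Delta q_j=-\mu_{ij}$. Since $\Delta q_\Sigma=U-h\ge-h$, we conclude that
\begin{equation}\label{eq:key}
\Delta x_j\le h(i)-n\mu_{ij}\qquad\text{whenever } x_j>0.
\end{equation}
This is the only place where we use the routing rule. Observe that
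Definition~\ref{def:load} says exactly that $h(i)<n\mu_{ij}$ for all $i$ and
$j$.

The next proposition needs only an upper bound on the right side of
\eqref{eq:key} that is negative on average.

\begin{proposition}\label{prop:ssc}
Fix $j$ and $p>1$. Let $f:\cZ\to\mathbb{R}$ be bounded, with
$f(i)\ge h(i)-n\mu_{ij}$ for all $i$, $\bar f<0$ and $\|V_f\|_p<\infty$. Then
\[
\|x_j^+\|_p\le n+\frac{2^{p-1}pn\Lambda}{|\bar f|}\,\bigl(n+\|V_f\|_p\bigr).
\]
\end{proposition}

\begin{proof}
Write $x=x_j$. Fix $M>0$ and define
\[
\phi(u)=\bigl(\min\{u^+,M\}\bigr)^p,\quad \Phi(u)=\int_0^u\phi(v)\,dv,\quad
y=\min\{x^+,M\},\quad R=pn\,(y+n)^{p-1}.
\]
By the mean value theorem, $|\phi(u)-\phi(x)|\le R$ whenever $|u-x|\le n$. The
jumps of $x$ have size at most $n$ and total rate at most $\Lambda$. Therefore
\[
|\Delta\phi(x)|\le\Lambda R,\qquad
\Delta\Phi(x)\le\phi(x)\,\Delta x+n\Lambda R\le f\,\phi(x)+n\Lambda R.
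\]
The last step uses \eqref{eq:key} if $x>0$, and $\phi(x)=0$ otherwise. Now
\eqref{eq:product} and $\phi(x)=y^p$ give
\[
\Delta\bigl(\Phi(x)+V_f\,\phi(x)\bigr)\le\bar f\,y^p+\Lambda R\,(n+|V_f|).
\]
The function $\Phi(x)$ has bounded increments and $V_f\,\phi(x)$ is integrable.
By Lemma~\ref{lem:zero}, the left side has mean zero. H\"older's inequality
then yields
\[
|\bar f|\,\|y\|_p^p\le pn\Lambda\,\E{(y+n)^{p-1}(n+|V_f|)}
\le pn\Lambda\,\bigl(\|y\|_p+n\bigr)^{p-1}\bigl(n+\|V_f\|_p\bigr).
\]
Either $\|y\|_p\le n$, or we may bound $\|y\|_p+n$ by $2\|y\|_p$ and divide by
the finite quantity $\|y\|_p^{p-1}$. In both cases $\|y\|_p$ satisfies the
stated bound. Let $M\to\infty$ and apply monotone convergence.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_0$ be the function $h$ at $\epsilon=\epsilon_0$, and take $f=h-h_0$. The
load condition gives $h_0(i)<n\mu_{ij}$, so $f(i)\ge h(i)-n\mu_{ij}$ for all
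$i$ and $j$. For $\epsilon\le\epsilon_0/2$ we have
$\bar f=(\epsilon-\epsilon_0)\mu_\Sigma\le-\epsilon_0\mu_\Sigma/2$. Also,
$V_f=V_h-V_{h_0}$ satisfies $\|V_f\|_p=O(1)$ by \eqref{eq:uniform}.
Proposition~\ref{prop:ssc} therefore shows that
\begin{equation}\label{eq:D}
\|D\|_p=O(1),\qquad\text{where } D=\sum_{j=1}^n x_j^+.
\end{equation}
The excesses sum to zero, so $|x_j|\le D$ for every $j$.

If $U>0$, some queue $j$ is empty, and then $q_\Sigma=-x_j\le D$. By
\eqref{eq:holder} and \eqref{eq:D},
\[
\E{Uq_\Sigma}\le\E{UD}=O\bigl(\epsilon^{1-1/p}\bigr).
\]
Moreover, $e^{-u}$ is $1$-Lipschitz on $[0,\infty)$, so for every $j$,
\[
\E{\bigl|e^{-s\epsilon q_j}-e^{-s\epsilon q_\Sigma/n}\bigr|}
\le\frac{s\epsilon}{n}\,\E{D}=O(\epsilon).
\]
These two bounds and Proposition~\ref{prop:transform} prove \eqref{eq:main}.

Finally, nonnegative random variables converge in distribution if their Laplace
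transforms converge at every $s>0$ to the transform of a probability
distribution \cite[Section~XIII.1]{Feller}. Hence
$\epsilon q_\Sigma/n\Longrightarrow\Upsilon$. Each coordinate of
$\epsilon\vq$ is within $\epsilon D/n$ of $\epsilon q_\Sigma/n$, and
$\epsilon D\to0$ in probability. Thus
$\epsilon\vq\Longrightarrow\Upsilon\vone$.
\end{proof}

\subsection{Outside the SSC load condition}

The load condition served only to supply the function $f$ that led to
\eqref{eq:D}.

\begin{proof}[Proof of Corollary~\ref{cor:noload}]
For queue $j$, take $f(i)=h(i)-n\mu_{ij}$. Then
$\bar f=\epsilon\mu_\Sigma-n\mu_j\le-n\mu_j/2$ for small $\epsilon$. By
linearity, \eqref{eq:uniform} and the added hypothesis, $\|V_f\|_p=O(1)$. So
Proposition~\ref{prop:ssc} gives \eqref{eq:D} again, and the rest of the proof
is unchanged. If $\cZ$ is finite, every Poisson equation has a bounded
solution, and all the moment hypotheses hold.
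\end{proof}

Proposition~\ref{prop:ssc} also agrees with the two behaviors simulated in
\cite[Section~7]{HLG}. If the load condition holds with a uniform margin
$\gamma>0$, we may take $f\equiv-\gamma$ and $V_f=0$. Every moment of the
imbalance then has a bound that does not involve the rates $\alpha_{ii'}$. In
the setting of Corollary~\ref{cor:noload}, multiplying those rates by $\alpha$
divides $V_f$ by $\alpha$. The bound then grows linearly in $1/\alpha$, which
is the growth reported in \cite[Section~7.3]{HLG}. For fixed $\alpha$ it stays
bounded as $\epsilon\downarrow0$, so the limit is unaffected.

\section{Conclusion}\label{sec:conclusion}

The heavy-traffic limit of Markov-modulated JSQ follows from the scalar drift
bound \eqref{eq:key} and two corrected test functions. One moment of the
imbalance suffices, so we do not need, and do not reprove, the exponential
bounds of \cite[Proposition~1]{HLG}. The proof applies unchanged to any routing
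rule that depends on the current state, admits a stationary distribution, and
never selects a queue longer than the average. It would be interesting to find
a substitute for \eqref{eq:key} under scheduling policies such as MaxWeight.

\appendix
\section{Routine Facts About the Poisson Equation}\label{app:poisson}

We verify \eqref{eq:uniform}. Let $f$ be bounded, and let $V$ be an integrable
solution of its Poisson equation. We first show that
\begin{equation}\label{eq:energy}
\E{(f-\bar f)V}\ge\frac12\sum_{i\ne i'}\pi_i\alpha_{ii'}
\bigl(V(i')-V(i)\bigr)^2.
\end{equation}
Let $H$ be the convex function with $H(0)=0$ and
$H'(v)=\max\{-M,\min\{v,M\}\}$. Then $H(V)$ is integrable, so
Lemma~\ref{lem:zero} and \eqref{eq:poisson} give
\[
\E{(f-\bar f)H'(V)}=\sum_{i\ne i'}\pi_i\alpha_{ii'}
\Bigl[H(V(i'))-H(V(i))-H'(V(i))\bigl(V(i')-V(i)\bigr)\Bigr].
\]
Each bracket is nonnegative and tends to $\frac12(V(i')-V(i))^2$ as
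$M\to\infty$. Dominated convergence on the left and Fatou's lemma on the right
prove \eqref{eq:energy}.

Taking $f=h$ and using $\E{V_h}=0$ gives $\bar k\ge0$. Taking $f=0$ and using
irreducibility shows that two integrable solutions of the same Poisson equation
differ by a constant. Hence the mean-zero solution is unique, and
$f\mapsto V_f$ is linear wherever it is defined.

By Lagrange interpolation, $h$ is a linear combination of its values at two
fixed loads, with coefficients affine in $\epsilon$. By linearity the same
holds for $V_h$, and so $\|V_h\|_p=O(1)$ by \eqref{eq:hyp}. Next, $k=hV_h$ is
quadratic in $\epsilon$. It is therefore a linear combination of its values at
three fixed loads, with coefficients quadratic in $\epsilon$, and so are $V_k$
and $\bar k$. It follows that $\|V_k\|_1=O(1)$, that $k^*$ exists and is
nonnegative, and that $\bar k=k^*+O(\epsilon)$.

\end{document}
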